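# Sharp capacity bounds for the Gaussian channel with random battery recharges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shaviv and Özgür expressed the capacity of the Gaussian channel with random battery recharges as a multi-letter limit, and showed that it is within 1.05 bits of a water-filling value. We find the optimal constant in this approximation for every recharge probability $p$. It is explicit and at most $1.05\,p$ bits. We also determine the exact high-SNR asymptotics of the capacity, give closed-form bounds within 0.57 bits of each other for all parameters, and find the capacity exactly on an explicit low-energy region. All results also hold with feedback.

## 1. Setting and previous results

Logarithms are natural unless bits are specified. Write $x_+=\max(x,0)$ and $\log_+x=(\log x)_+$.

The channel is $Y_t=X_t+Z_t$, with independent $Z_t\sim N(0,1)$. Sending $X_t$ takes energy $X_t^2$ from a battery of size $B>0$, which cannot be overdrawn. In each slot the battery is refilled independently with probability $p\in(0,1]$. Both terminals observe the recharges causally. Put

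$$q=1-p,\qquad d=1/p,\qquad w_i=pq^{i-1}\quad(i\ge1).$$

Shaviv and Özgür [1, Theorem 1 and Corollary 1] proved that the capacity is

$$C(p,B)=\lim_{N\to\infty}\ \max_{\|X^N\|^2\le B\text{ a.s.}}\ \sum_{k=1}^Np^2q^{k-1}I(X^k;Y^k).\tag{1}$$

They evaluated this limit up to a constant [1, Proposition 2]:

$$V(B)-\tfrac12\log\tfrac{\pi e}{2}\le C(p,B)\le V(B),\qquad 
V(B)=\max_{P_i\ge0,\ \sum P_i\le B}\ \sum_i\frac{w_i}{2}\log(1+P_i).\tag{2}$$

The gap in (2) is 1.047 bits, improving on the bounds of Dong, Farnia and Özgür [4]. Shaviv, Özgür and Permuter [2] extended the multi-letter formula to general memoryless channels and to feedback. Shaviv, Nguyen and Özgür [3] obtained the same 1.047-bit gap for general i.i.d. arrivals known to the receiver. To my knowledge, this is the best previous uniform gap between explicit bounds on (1).

The case $p=1$ is Smith's amplitude-constrained channel [6]. There, sharper bounds [7, 8] and the threshold for binary signalling [9, 10] are known. The contribution of this paper concerns $p<1$.

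## 2. New results

With $0^0=1$, define

$$a=\frac q{2p},\qquad 
\kappa=\int_{-1}^1(1-u^2)^a\,du=\sqrt\pi\,\frac{\Gamma(\frac{d+1}2)}{\Gamma(\frac d2+1)},$$

$$\gamma=\frac{\kappa^2}{2\pi e},\qquad \beta=pq^{q/p},\qquad \Delta(p)=\frac12\log\frac\beta\gamma .$$

**Theorem 1 (optimal constant).** For all $p$ and $B$,

$$V(B)-\Delta(p)\le C(p,B)\le V(B).$$

For every $p$ the constant is best possible, since $V(B)-C(p,B)\to\Delta(p)$ as $B\to\infty$. Moreover,

$$\frac p2\le\Delta(p)\le\frac p2\log\frac{\pi e}2 .$$

| $p$ | 1 | 0.5 | 0.1 | 0.01 |
|---|---|---|---|---|
| Gap in (2), bits | 1.047 | 1.047 | 1.047 | 1.047 |
| $\Delta(p)$, bits | 1.047 | 0.396 | 0.073 | 0.007 |

Any further reduction of the gap requires a better upper bound than $V$. The next theorem provides one.

**Theorem 2 (closed-form approximation).** For all $p$ and $B$,

$$0\le C(p,B)-\tfrac12\log(1+\gamma B)\le\tfrac12\log2.2<0.57\text{ bits}.\tag{3}$$

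If $pB\ge e^2$, then also

$$0\le C(p,B)-\tfrac12\log(\gamma B)\le\frac{3+\sqrt{2\log(pB)}}{\sqrt{pB}}.\tag{4}$$

Thus $C=\frac12\log(\gamma B)+o(1)$ as $pB\to\infty$, uniformly in $p$.

Let $I_2(B)=B-\mathbb E\log\cosh(B+\sqrt BZ)$ be the mutual information of the equiprobable input $\pm\sqrt B$.

**Theorem 3 (exact capacity).** We have $C(p,B)=pI_2(B)$ if and only if

$$\mathbb E\log\cosh(B+\sqrt BZ)-\mathbb E\log\cosh(\sqrt BZ)\le pB/2.\tag{5}$$

In particular, this holds whenever $B\le p$.

Section 7 shows that all three theorems also hold for the feedback capacity. We do not obtain an exact closed form for all $(p,B)$; none is known even for $p=1$.

## 3. Preliminaries

### Standard facts

Let $X$ be bounded and independent of $Z\sim N(0,1)$, and let $Y=X+Z$ have density $f$. Put $s=-f'/f$ and $J=\mathbb E\,s(Y)^2$. Then

$$s(Y)=\mathbb E[Z\mid Y]=Y-\mathbb E[X\mid Y],\qquad \operatorname{mmse}(X\mid Y)=1-J.$$

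We use four further facts.

- **Entropy power inequality** [11, 12]. If $X$ has a density, then $I(X;Y)\ge\frac12\log\big(1+e^{2h(X)}/(2\pi e)\big)$.
- **Stam's inequality** [12]. We have $e^{2h(Y)}J\ge2\pi e$, that is, $I(X;Y)\ge-\frac12\log J$.
- **I-MMSE** [13]. We have $\frac{\partial}{\partial b}I(X;\sqrt bX+Z)=\frac12\operatorname{mmse}(X\mid\sqrt bX+Z)$.
- **First variation** [6]. Along the laws $(1-\varepsilon)P_X+\varepsilon\delta_x$, the derivative of $I(X;Y)$ at $\varepsilon=0^+$ is $D(P_{Y|X=x}\|P_Y)-I(X;Y)$. The same formula holds for vector inputs.

### The rate functional

An *input* is a random sequence $(X_i)_{i\ge1}$, independent of the noise, with $\sum X_i^2\le B$ almost surely. Since $I(X^k;Y^k)\le B/2$, the tail of the series in (1) is uniformly small. The chain rule therefore gives

$$C=\sup_X R(X),\qquad R(X)=\sum_{i\ge1}w_i\,[h(Y_i\mid Y^{i-1})-h(Z)].\tag{6}$$

Conditioning also on $X^{i-1}$ gives

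$$R(X)\ge\sum_i w_i\,I(X_i;Y_i\mid X^{i-1}).\tag{7}$$

### Water-filling

For $b>0$, let $\lambda(b)\in(0,p)$ be the unique solution of the first equation below, and set $\lambda(0)=p$. The usual water-filling solution of (2) is

$$b\lambda=\sum_i(w_i-\lambda)_+,\qquad 2V(b)=\sum_iw_i\log_+\frac{w_i}\lambda,\qquad 2V'(b)=\lambda.\tag{8}$$

The function $\lambda(\cdot)$ is continuous and decreasing, so $V\in C^1[0,\infty)$.

Note that $\sum w_i\log w_i=\log\beta$. The allocation $P_i=w_ib$ gives the first assertion below. The second follows from (8), since $\lambda\to0$ and $b\lambda\to1$ as $b\to\infty$:

$$V(b)\ge\tfrac12\log(\beta b),\qquad \lim_{b\to\infty}\big[V(b)-\tfrac12\log(\beta b)\big]=0.\tag{9}$$

### The constants

**Lemma 4.** We have $p\le2\Delta(p)\le p\log(\pi e/2)$ and $1/\gamma\ge e(d+\frac12)$.

*Proof.* Write $\kappa=\kappa_d$ and $\omega(d)=\log\big(2\pi/(d\kappa_d^2)\big)$. The identity $\kappa_d\kappa_{d+1}=2\pi/(d+1)$ gives

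$$\omega(d)+\omega(d+1)=\log(1+1/d).$$

Also $\omega(d)\to0$ as $d\to\infty$, by Stirling's formula. These two properties determine $\omega$. By Frullani's integral, the function $\int_0^\infty e^{-2td}\,t^{-1}\tanh t\,\mathrm dt$ has both. Hence, with $\tau(y)=y^{-1}\tanh y$,

$$\omega(d)=p\int_0^\infty e^{-2t}\tau(pt)\,\mathrm dt.$$

Since $2\Delta=1+(q/p)\log q+\omega(d)$, we get

$$\frac{2\Delta(p)}p=\sum_{n\ge1}\frac{p^{n-1}}{n(n+1)}+\int_0^\infty e^{-2t}\tau(pt)\,\mathrm dt.$$

From $\tau(y)=\int_0^1\operatorname{sech}^2(yv)\,dv$ we obtain $\tau'(y)\ge-2y/3$. So the derivative of $2\Delta/p$ is at least $\frac16+\frac p6-\frac p6>0$. Its endpoint values are $1$ and $\log(\pi e/2)$, which proves the first claim.

Next, $\tau(y)\ge1-y^2/3$ gives

$$\omega(d)\ge\frac p2-\frac{p^3}{12}\ge\frac p2-\frac{p^2}8+\frac{p^3}{24}\ge\log\Big(1+\frac p2\Big).$$

Thus $1/\gamma=d\,e^{1+\omega(d)}\ge e(d+\frac12)$. ∎

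### The lower bounds in Theorem 2

We apply Shannon's entropy-power argument [11] to a randomized form of the fixed-fraction policy of [4]. Jog and Anantharam [5] used the entropy-power argument for batteries with constant arrivals.

Let $U_*$ have density $\kappa^{-1}(1-u^2)^a$ on $(-1,1)$. Then

$$h(U_*)+a\,\mathbb E\log(1-U_*^2)=\log\kappa.\tag{10}$$

Take independent copies $U_i$ of $U_*$, and set

$$B_1=B,\qquad X_i=\sqrt{B_i}\,U_i,\qquad B_{i+1}=B_i(1-U_i^2).$$

Since $\sum w_i(i-1)=2a$, we have $\sum w_i\,\mathbb E\log B_i=\log B+2a\,\mathbb E\log(1-U_*^2)$. Now use (7), the entropy power inequality, convexity of $t\mapsto\log(1+e^t)$, and (10):

$$C\ge\sum_i\frac{w_i}2\,\mathbb E\log\Big(1+\frac{B_ie^{2h(U_*)}}{2\pi e}\Big)\ge\tfrac12\log(1+\gamma B).\tag{11}$$

This proves the lower bounds in (3) and (4).

## 4. The sharp lower bound

We prove $C\ge V-\Delta$. For $p=1$ this follows from (11), because then $\gamma=e^{-2\Delta}<1$. Assume $p<1$, and define

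$$G(b)=\max_{X^2\le b}\big\{pI(X;X+Z)+q\,\mathbb EV(b-X^2)\big\},\qquad L(b)=V(b)-G(b).$$

The goal is to show that the one-step loss $L$ never exceeds $p\Delta$. The input $\sqrt b\,U_*$ gives this bound in the limit $b\to\infty$. The main step is to show that $L\le p^2/2$ at every stationary point, which rules out a larger value at finite $b$.

### 4.1 An inequality for geometric water levels

**Lemma 5.** Let $P>0$, and put

$$P_i=(1+P)q^{i-1}-1,\qquad b=\sum_{i\ge1}(P_i)_+,\qquad \eta=\frac P{1+P},$$

$$H(y)=by+\sum_{i\ge2}\big[(P_i)_+-(P_i-y)_+\big].$$

Let $\xi$ be a mean-zero random variable in $[-p,P]$, and let $\delta=-\mathbb EH(\xi)$. If

$$\mathbb E[\xi H(\xi)]\le\delta(P-\delta),$$

then $\eta\delta\le p$.

*Proof.* Put $v=\mathbb E\xi^2$.

**Step 1: $\delta\le v/(2p)+p/8$.** Let $j(c)=\mathbb E(c-\xi)_+-c_+$, so that $\delta=\sum_{i\ge2}j(P_i)$. For $c\ge0$ we have $j(c)=\mathbb E(\xi-c)_+$. Thus $j$ is nonnegative, vanishes on $(-\infty,-p]$, is nondecreasing on $(-\infty,0]$, and is nonincreasing on $[0,\infty)$.

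Let $N$ be the last index with $P_N>0$, and let $\theta=\min(P_N,p)$. For $i\le N$ we have $P_i-P_{i+1}=p(1+P_i)\ge p$. Therefore

$$P_{N-k}\ge\theta+kp\quad(0\le k<N),\qquad P_{N+1}\le\theta-p\le0.$$

Also $P_{N+2}\le-p$. It follows that

$$\delta\le\sum_{k\in\mathbb Z}j(\theta+kp)=\mathbb E\,g(\xi),\qquad 
g(y)=\sum_{k\ge0}(y-\theta-kp)_++\sum_{k\ge1}(\theta-kp-y)_+.$$

Put $z=y-\theta+p/2$. Summing the nonzero terms gives $g(y)=nz-pn^2/2$ for some integer $n$. Hence $g(y)\le z^2/(2p)$. Since $\mathbb E\xi=0$ and $|\theta-p/2|\le p/2$, Step 1 follows.

**Step 2: $\mathbb E[\xi H(\xi)]\ge(b/\eta-1)v$.** The function $H$ is concave with $H(0)=0$. So for nonzero $y\in[-p,P]$,

$$H(y)/y\ge H(P)/P=b/\eta-1\ge0.$$

Multiply by $y^2$ and take expectations.

**Step 3: $2p(b/\eta-1)\ge P(1+\eta/3)-p$.** Regard $b$ as a function of $u=1+P$. We first show, by induction on $N$, that

$$p\,b(u)\ge u-1-\log u+\tfrac p2(1-1/u).\tag{12}$$

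If $N=1$, then $b=P$ and $\eta\le p$. Hence

$$p(P-\eta/2)\ge\eta(P-\eta/2)=P-\eta-\eta^2/2\ge P-\log u,$$

which is (12). If $N>1$, then $qu>1$ and $b(u)=u-1+b(qu)$. The right side of (12) at $u$ exceeds its value at $qu$ by

$$pu+\log q+\frac{p^2}{2qu}\le p(u-1),$$

because $\log q\le-p-p^2/2$. This proves (12).

Expanding in powers of $\eta$ gives

$$\frac{u-1-\log u}{P\eta}=\sum_{n\ge0}\frac{\eta^n}{(n+1)(n+2)}\ge\frac12+\frac\eta6.$$

Together with (12), this proves Step 3.

**Conclusion.** Suppose that $\eta\delta>p$. Then $\delta>p$, and the hypothesis and the three steps give

$$P\delta-\delta^2\ge\big(P(1+\eta/3)-p\big)(\delta-p/8)\ge P(1+\eta/3)(\delta-p/8)-p\delta.$$

Since $\delta^2>p\delta$, we obtain $\delta>(1+\eta/3)(\delta-p/8)$. This says that $\eta\delta<(3+\eta)p/8<p/2$, a contradiction. ∎

### 4.2 The loss at a stationary point

Write $X=\sqrt b\,U$, so that the maximum defining $G$ is over the weakly compact set of laws of $U$ on $[-1,1]$. By I-MMSE, the $b$-derivative of the objective is

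$$\tfrac p2\operatorname{mmse}(U\mid\sqrt bU+Z)+q\,\mathbb E\big[(1-U^2)V'(b(1-U^2))\big].$$

The objective and this derivative are jointly continuous in $b$ and the law of $U$. This follows by dominated convergence, since $U$ is bounded and $V$ is $C^1$.

For $b>0$ the objective is strictly concave in the law, because entropy is strictly concave and Gaussian convolution is injective. The maximizer is therefore unique, symmetric, and continuous in $b$. The function $G$ is continuous on $[0,\infty)$. By Danskin's envelope theorem it is differentiable for $b>0$, with

$$2bG'(b)=p(1-J)+q\,\mathbb E\big[(b-X^2)\,\lambda(b-X^2)\big].\tag{13}$$

Here $X$ is the maximizer and $J$ is the Fisher information of $Y=X+Z$.

**Lemma 6.** If $b>0$ and $L'(b)=0$, then $L(b)\le p^2/2$.

*Proof.* Let $X$ be the maximizer at $b$. Without an argument, $\lambda$ means $\lambda(b)$.

**Optimality conditions.** Put $\iota(x)=D(N(x,1)\|P_Y)$, so that $\iota'(x)=\mathbb E\,s(x+Z)$. By the first-variation formula, $X$ almost surely maximizes

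$$p\,\iota(x)+qV(b-x^2)\qquad\text{over }|x|\le\sqrt b.$$

Define $\Lambda=p\,\iota'(X)/X$ if $X\ne0$, and $\Lambda=q\lambda$ if $X=0$. Symmetry gives $\iota'(0)=0$, so in both cases

$$X\Lambda=p\,\mathbb E[s(Y)\mid X].$$

If $X^2<b$, stationarity gives $\Lambda=q\lambda(b-X^2)$. If $X^2=b$, the one-sided condition gives $\Lambda\ge q\lambda(0)=w_2$. In either case $\Lambda\ge q\lambda$, and (8) together with $w_{i+1}=qw_i$ gives

$$(b-X^2)\Lambda=\sum_{i\ge2}(w_i-\Lambda)_+,\qquad 
2qV(b-X^2)=\sum_{i\ge2}w_i\log_+\frac{w_i}\Lambda.\tag{14}$$

The function $m(y)=\mathbb E[X\mid Y=y]$ is odd and nondecreasing. Hence $\iota'(x)=x-\mathbb E\,m(x+Z)\le x$ for $x\ge0$. We conclude that

$$q\lambda\le\Lambda\le p.$$

**Moment relations.** From $s(Y)=\mathbb E[Z\mid Y]$ we get $\mathbb E[Ys(Y)]=1$ and $\mathbb E[Zs(Y)]=J$. Therefore

$$\mathbb E[X^2\Lambda]=p(1-J).\tag{15}$$

In $L^2$, the unit vector $Z$ is orthogonal to every function of $X$. Bessel's inequality for $s(Y)$ thus gives $J\ge J^2+\mathbb E\big(\mathbb E[s(Y)\mid X]\big)^2$. Equivalently,

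$$\mathbb E[X^2\Lambda^2]\le p^2J(1-J).\tag{16}$$

By (13) and (15),

$$2bG'(b)=\mathbb E[X^2\Lambda]+\mathbb E[(b-X^2)\Lambda]=b\,\mathbb E\Lambda.$$

So the hypothesis $L'(b)=0$ says exactly that $\mathbb E\Lambda=\lambda$.

**Applying Lemma 5.** Set

$$P=p/\lambda-1,\qquad \xi=\Lambda/\lambda-1,\qquad \delta=pJ/\lambda-1.$$

Then $P_i=w_i/\lambda-1$, and by (8) the number $b$ in Lemma 5 is our $b$. The variable $\xi$ has mean zero and lies in $[-p,P]$.

The first identity in (14) reads $X^2\Lambda/\lambda=P+H(\xi)$. Since $p(1-J)/\lambda=P-\delta$, equation (15) becomes

$$\delta=-\mathbb EH(\xi)=\frac1\lambda\sum_{i\ge2}\big[\mathbb E(w_i-\Lambda)_+-(w_i-\lambda)_+\big].\tag{17}$$

Inequality (16) becomes

$$\mathbb E\big[(1+\xi)(P+H(\xi))\big]\le(1+\delta)(P-\delta),$$

which simplifies to $\mathbb E[\xi H(\xi)]\le\delta(P-\delta)$. Lemma 5 now gives $\eta\delta\le p$, where $\eta=1-\lambda/p$.

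**Bounding the loss.** By Stam's inequality, (8) and (14),

$$2L(b)\le p\log\frac{pJ}\lambda-\sum_{i\ge2}w_i\Big[\mathbb E\log_+\frac{w_i}\Lambda-\log_+\frac{w_i}\lambda\Big].$$

For each $w>0$, the function $t\mapsto w\log_+(w/t)-(w-t)_+$ is convex, since its derivative is $-(w/t-1)_+$. By Jensen's inequality and (17), the last sum is at least $\lambda\delta$. Hence

$$2L(b)\le p\log(1+\delta)-\lambda\delta\le(p-\lambda)\delta=p\eta\delta\le p^2.\qquad∎$$

### 4.3 From one step to the capacity

Use $X=\sqrt b\,U_*$ in the definition of $G$. The inequality $h(X+Z)\ge h(X)$, together with (9) and (10), gives

$$\begin{aligned}
G(b)&\ge p\,h(U_*)+\frac p2\log\frac b{2\pi e}+\frac q2\log(\beta b)+\frac q2\,\mathbb E\log(1-U_*^2)\\
&=\tfrac12\log(\beta b)-p\Delta.
\end{aligned}$$

Thus $\limsup_{b\to\infty}L(b)\le p\Delta$ by (9). Also $L(0)=0$.

If $L$ exceeded $p\Delta$ anywhere, it would attain its maximum at some $b\in(0,\infty)$. There Lemmas 6 and 4 give $L(b)\le p^2/2\le p\Delta$, a contradiction. Hence

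$$G(b)\ge V(b)-p\Delta\qquad\text{for all }b\ge0.$$

Now set $B_1=B$. Given the past, draw $X_i$ from the maximizing law for $G(B_i)$, and put $B_{i+1}=B_i-X_i^2$. By (7),

$$C\ge\sum_{i\ge1}q^{i-1}\big[\mathbb EV(B_i)-q\,\mathbb EV(B_{i+1})-p\Delta\big]=V(B)-\Delta.$$

This is the lower bound in Theorem 1. The upper bound is (2), and the estimates on $\Delta$ are in Lemma 4. Sharpness follows from (9) and (4), which we prove next.

## 5. The upper bounds in Theorem 2

We use the duality method, which bounds output entropy by cross-entropy against a test law, as in [7, 8]. The difficulty is that the receiver does not know the battery level. We handle this by mapping the outputs causally into the unit ball, which reduces the problem to one dimension.

**Lemma 7.** Let $\nu$ be a positive, continuous, nonincreasing probability density on $[0,\infty)$ such that $-\log\nu$ grows at most polynomially. For every input, with $S_i=\|Y^i\|$,

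$$R(X)\le\tfrac12\log\gamma-\sum_iw_i\,\mathbb E\log\nu(S_i).$$

*Proof.* Let $F(t)=\int_0^t\nu$ and $r_i=1-F(S_i)^2$, with $S_0=0$. Define

$$T_i=\operatorname{sgn}(Y_i)\sqrt{F(S_i)^2-F(S_{i-1})^2},\qquad W_i=T_i/\sqrt{r_{i-1}}.$$

For fixed $Y^{i-1}$, the map $Y_i\mapsto W_i$ is an increasing bijection from $\mathbb R$ onto $(-1,1)$, and it is $C^1$ away from zero. Moreover $1-W_i^2=r_i/r_{i-1}$. Pulling back the density of $U_*$ therefore gives a conditional probability density

$$Q_i(Y_i\mid Y^{i-1})=\kappa^{-1}(r_i/r_{i-1})^a\,r_{i-1}^{-1/2}\,\frac{\partial T_i}{\partial Y_i}.$$

Since $F$ is concave and $F(0)=0$, we have $F(S_{i-1})\ge F(S_i)S_{i-1}/S_i$. Hence $|T_i|\le F(S_i)|Y_i|/S_i$, and

$$\frac{\partial T_i}{\partial Y_i}=\frac{F(S_i)\,\nu(S_i)\,|Y_i|}{S_i\,|T_i|}\ge\nu(S_i).$$

Put $\ell_i=-\mathbb E\log r_i$, so that $\ell_0=0$. We have $r_i\ge1-F(S_i)\ge\nu(S_i+1)$ and $S_i\le\sqrt B+\|Z^i\|$. So $\ell_i$ is finite and grows at most polynomially in $i$.

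Nonnegativity of relative entropy gives

$$h(Y_i\mid Y^{i-1})\le-\mathbb E\log Q_i\le\log\kappa-\mathbb E\log\nu(S_i)+a\ell_i-(a+\tfrac12)\ell_{i-1}.$$

After multiplication by $w_i$, the last two terms become $\frac12(q^i\ell_i-q^{i-1}\ell_{i-1})$. Their sum over $i$ telescopes to zero. Finally, $\log\kappa-h(Z)=\frac12\log\gamma$. ∎

Let $\chi_k^2(B)$ denote the noncentral chi-square law with $k$ degrees of freedom and noncentrality $B$. This family is stochastically increasing in $B$, so $S_k^2$ is stochastically dominated by $\chi_k^2(B)$.

Let $K$ be independent of the noise with $\Pr(K=k)=w_k$. Put

$$S=\|(\sqrt B,0,\dots,0)+Z^K\|.$$

Since $-\log\nu$ is nondecreasing, Lemma 7 gives

$$C\le\tfrac12\log\gamma-\mathbb E\log\nu(S).\tag{18}$$

### Proof of (4)

Summing a geometric series and using $1-\sqrt{1-x}\le x$ gives

$$\mathbb E\,e^{\|Z^K\|^2/(4d)}=\frac1{1-d\big(1-\sqrt{1-1/(2d)}\big)}\le2.$$

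Consequently, for $t>0$,

$$\mathbb E\big(\|Z^K\|/\sqrt d-t\big)_+\le\int_t^\infty2e^{-v^2/4}\,dv\le\frac4t\,e^{-t^2/4}.$$

In (18), take

$$\nu(x)=\frac{e^{-(x-r)_+/\sqrt d}}{r+\sqrt d},\qquad r=\sqrt B+t\sqrt d.$$

Since $S\le\sqrt B+\|Z^K\|$, we obtain

$$C\le\tfrac12\log(\gamma B)+\log\Big(1+\frac{t+1}{\sqrt{pB}}\Big)+\frac4t\,e^{-t^2/4}.$$

The choice $t=\sqrt{2\log(pB)}\ge2$ proves (4). This also completes the proof of Theorem 1. ∎

### Proof of (3)

Let $M=\mathbb ES^8$. In (18), take $\nu(x)=e^{-(x/r)^8}/\big(r\,\Gamma(9/8)\big)$ with $r^8=8M$. Using $\Gamma(9/8)<0.9418$, we get

$$e^{2C}\le\Gamma(9/8)^2(8e)^{1/4}\,\gamma M^{1/4}\le1.916\,\gamma M^{1/4}.\tag{19}$$

The fourth moment of the noncentral chi-square law gives

$$M=B^4+4m_1B^3+6m_2B^2+4m_3B+m_4,\qquad m_j=\mathbb E\prod_{l=4-j}^{3}(K+2l).$$

The first four moments of $K$ are

$$d,\qquad 2d^2-d,\qquad 6d^3-6d^2+d,\qquad 24d^4-36d^3+14d^2-d.$$

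With $D=d+\frac12\ge\frac32$, it follows that

$$\begin{aligned}
m_1&=D+\tfrac{11}2, & m_3&=6D^3+9D^2+\tfrac{39}2D+\tfrac{141}4,\\
m_2&=2D^2+7D+20,\quad & m_4&=24d^4+36d^3+30d^2+15d\le24D^4.
\end{aligned}$$

For $j\le3$, the ratio $m_j/D^j$ is largest at $D=\frac32$, where $(m_1,m_2,m_3)=(7,35,105)$. Setting $x=B/(eD)$, we obtain

$$\frac M{(eD)^4}\le x^4+6.87x^3+12.64x^2+6.2x+0.44\le1.73\,(1+x)^4.$$

For the last inequality, the difference of the two sides is

$$(0.73x^4+1.29)+(0.05x^3+0.72x)-2.26x^2.$$

By the AM–GM inequality, this is at least $(1.94+0.37-2.26)x^2\ge0$.

Lemma 4 gives $\gamma eD\le1$. So (19) yields

$$e^{2C}\le1.916\cdot1.147\,(1+\gamma B)<2.2\,(1+\gamma B).\qquad∎$$

## 6. Proof of Theorem 3

We use an endpoint test of the kind known for peak-constrained channels [9, 10].

Put $A=\sqrt B$. The equiprobable input $(\pm A,0,0,\dots)$ has rate $pI_2(B)$. Let $f$ be the density of its first output, and put

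$$\iota(x)=D(N(x,1)\|f)=\frac{x^2+B}2-\mathbb E\log\cosh\big(A(x+Z)\big).$$

Then $\iota(A)=I_2(B)$, and (5) is equivalent to

$$\iota(0)+qB/2\le\iota(A).\tag{20}$$

**Sufficiency.** The function $g(x)=A\,\mathbb E\tanh(A(x+Z))$ vanishes at zero. Its derivative is a convolution of two symmetric unimodal functions, so it is nonincreasing on $[0,\infty)$. Thus $g(x)/x$ is nonincreasing for $x>0$. The derivative of $t\mapsto\iota(\sqrt t)$ is $\frac12-g(\sqrt t)/(2\sqrt t)$, so this function is convex.

For any input,

$$h(Y_1)-h(Z)\le\mathbb E\,\iota(X_1),\qquad h(Y_i)-h(Z)\le\tfrac12\mathbb EX_i^2.$$

Since $w_i\le pq$ for $i\ge2$, equation (6) gives

$$R(X)\le p\,\mathbb E\big[\iota(X_1)+\tfrac q2(B-X_1^2)\big]\le p\max\{\iota(0)+qB/2,\ \iota(A)\}.$$

The last step uses convexity in $X_1^2\in[0,B]$. Under (20), the right side equals $pI_2(B)$.

**Necessity.** For inputs supported on the first two coordinates,

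$$R=p^2I(X_1;Y_1)+pq\,I(X_1,X_2;Y_1,Y_2).$$

Mix the binary input with mass $\varepsilon$ at $(0,A,0,\dots)$. By the first-variation formula, the derivative of $R$ at $\varepsilon=0^+$ is

$$p^2[\iota(0)-\iota(A)]+pq\,[\iota(0)+B/2-\iota(A)]=p\,[\iota(0)+qB/2-\iota(A)].$$

This is positive when (20) fails, and then $C>pI_2(B)$.

Finally, $t\mapsto\mathbb E\log\cosh(t+AZ)$ is even and has second derivative at most $1$. The left side of (5) is therefore at most $B^2/2$, so $B\le p$ suffices. ∎

## 7. Feedback

**Corollary 8.** Theorems 1–3 remain true when $C$ is replaced by the capacity $C_{\rm fb}$ with causal output feedback. In particular, feedback gains at most $\min\{1.05p,\ 0.57\}$ bits, its gain vanishes as $pB\to\infty$, and it gains nothing under (5).

*Proof.* Since $C_{\rm fb}\ge C$, only the upper bounds need attention. Call $X$ a *feedback input* if $\sum X_i^2\le B$ almost surely and each $Z_i$ is independent of $(X^i,Z^{i-1})$. Let $R^*$ be the supremum of the functional $R$ in (6) over feedback inputs.

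We first show that $C_{\rm fb}\le R^*$. As in [1], assume a recharge at time 1. Let $\sigma_t$ be the last recharge time up to $t$. Fano's inequality bounds the logarithm of the size of a reliable length-$n$ code by

$$\sum_{t\le n}\big[h(Y_t\mid Y_{\sigma_t},\dots,Y_{t-1},\sigma_t)-h(Z)\big]+o(n).$$

Given a recharge at time $j$, the symbols that the encoder would send if no further recharge occurred form a feedback input. Also, $\Pr(\sigma_{j+i-1}=j)$ equals $w_i$ for $j\ge2$, and $w_i/p$ for $j=1$. Grouping the nonnegative terms by $j$ bounds the sum by $(n-1+1/p)R^*$. Hence $C_{\rm fb}\le R^*$.

The bound $R\le V$, Lemma 7 and the sufficiency proof in Section 6 use only the defining properties of a feedback input. It remains to check that $\|Y^k\|^2$ is still stochastically dominated by $\chi_k^2(B)$.

We use induction on $k$, the case $k=1$ being clear. Given $(X_1,Z_1)$, the remaining symbols form a feedback input with budget $B-X_1^2$. So $\sum_{i=2}^kY_i^2$ is conditionally dominated by $\chi_{k-1}^2(B-X_1^2)$, a law that does not depend on $Z_1$. Given $X_1$, the variable $Y_1^2$ has law $\chi_1^2(X_1^2)$. The convolution of these two laws is $\chi_k^2(B)$. ∎
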